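\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\U}{\mathscr U}
\newcommand{\cH}{\mathscr H}
\newcommand{\cC}{\mathscr C}
\newcommand{\cR}{\mathscr R}
\newcommand{\cT}{\mathscr T}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Treg}{\operatorname{Tr}_{\mathrm{reg}}}
\newcommand{\Dir}{\mathrm{Dir}}
\newcommand{\Neu}{\mathrm{Neu}}
\newcommand{\la}{\mathrm{la}}

\begin{document}

\title[Cheeger-M\"uller theorem on cusps by truncation]
{A short proof of the Cheeger-M\"uller theorem on manifolds with cusps}
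\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Vertman's formula comparing the renormalized
Ray-Singer torsion of a Witt-manifold with cusps to its intersection
R-torsion. We first evaluate the torsion of a model cusp that begins at
a large height. The harmonic forms of the cross section contribute four
Jost functions, and a Feynman-Kac estimate shows that all other modes
together contribute a term that tends to zero with the height. We then
truncate the manifold and the model at a common level and apply the
compact Cheeger-M\"uller theorem to both. The proof uses no Bessel
functions, no microlocal calculus, no analytic gluing or anomaly
formula, and no asymptotics of small eigenvalues.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Ray and Singer \cite{RS} conjectured that their analytic torsion of a
closed manifold with a flat unitary bundle equals the Reidemeister
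torsion. This was proved by Cheeger \cite{Che} and M\"uller
\cite{Mue1}. L\"uck \cite{Lu} and Vishik \cite{Vi} treated compact
manifolds with a product collar, where a multiple of the Euler
characteristic of the boundary enters the formula. \medskip

On a manifold with cusps the heat operator need not be trace class, and
the analytic torsion is defined by a renormalized trace. Its
combinatorial counterpart is Dar's intersection R-torsion \cite{Dar} of
the one-point compactification. Under the Witt condition the two have
been compared in two ways. \medskip

Vertman \cite{Ver} computes the torsion of a model cusp by means of
uniform asymptotics of Bessel functions, a double summation of zeta
functions and the anomaly formula of Br\"uning and Ma \cite{BM}. He then
extends the gluing formula of Lesch \cite{Les} and Pfaff \cite{Pf} to
his setting, using Vaillant's heat calculus \cite{Vai}. Albin, Rochon
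and Sher \cite{ARS2} let a closed manifold degenerate to one with cusps.
They rely on their microlocal construction of the resolvent and the heat
kernel under degeneration \cite{ARS1}, and determine the asymptotics of
the product of the small eigenvalues. M\"uller and Rochon \cite{MR}
apply the degeneration method to hyperbolic manifolds with strongly
acyclic coefficients. \medskip

We prove the main theorem of \cite{Ver} from the compact
Cheeger-M\"uller theorem and standard spectral theory. Like Vertman and
Pfaff we reduce to a model cusp. Two observations shorten the argument.
First, the model may begin at any height $a$. As $a\to\infty$ the
contribution of the non-harmonic modes of the cross section tends to
zero, so it has to be estimated but never computed. Second, the small
eigenvalues of the truncated manifold need not be computed either. Their
eigenforms span a complex which is isomorphic to a fixed complex of
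forms on the cusp manifold, and the Ray-Singer norm only asks for the
asymptotic metric on that complex. \medskip

The individual tools are known. The separation of variables is that of
\cite[\S 6]{Ver}, which we derive again for our warping functions.
Truncated cusps were used to study torsion by L\"uck and Schick
\cite{LS}, and by Calegari and Venkatesh \cite{CV}, who compare two
hyperbolic $3$-manifolds with isometric cusps. Long necks are used to
prove the compact gluing formula in \cite{PZZ}. We compare heat kernels
as Cheeger, Gromov and Taylor do \cite{CGT}, and spectra by the rotation
of Bunke \cite{Bun}. Splitting off the complex of small eigenvalues is
familiar from Bismut and Zhang \cite{BZ}. The description of cusp heat
kernels by Brownian motion goes back at least to M\"uller \cite{Mue2}.
\medskip

In \S\ref{pre} we give the definitions and state the results. We
separate variables on the model cusp in \S\ref{complex} and evaluate its
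torsion in \S\ref{model}. The truncation is carried out in
\S\ref{truncation}, and \S\ref{final} completes the proof.

\begin{remark}
We obtain \cite[Theorem 2.10]{Ver} under its original hypotheses and
with its original constant. We do not reprove the auxiliary results of
\cite{Ver} on non-Witt cusps and on general non-compact ends. Nor do we
treat the non-unitary bundles and the more general cusp metrics allowed
in \cite{ARS2}.
\end{remark}

\begin{remark}
For flat Euclidean bundles, the formula following Theorem 1 in the arXiv
version of \cite{ARS2} has the additional term
$-\frac18\chi(N,E)\log 2$, where $N$ is the cross section. This term
appears neither in \cite{Ver} nor in our computation. We have not traced
the origin of the difference.
\end{remark}

\section{Preliminaries and statement of the main results}\label{pre}

\subsection{Manifolds with cusps and their renormalized torsion}

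Let $M=K\cup_N\U$ be an oriented Riemannian manifold without boundary,
of odd dimension $m=n+1$. Here $K$ is compact with boundary $N$, and
$\U=[1,\infty)\times N$ carries the metric
\[
g=\frac{dx^2+g^N}{x^2}=dr^2+e^{-2r}g^N,\qquad r=\log x .
\]
We put $r=0$ on $K$. The cross section $N$ may be disconnected. Let $E$
be the flat Hermitian bundle of a unitary representation of the
fundamental group. We assume the \emph{Witt condition}
$H^{n/2}(N,E)=0$. For $n=0$ this makes $E$ vanish on the end, so we take
$n\ge2$. All forms have values in $E$. \medskip

We identify $H^p(N,E)$ with the harmonic forms of $(N,g^N)$, and also
with their pull-backs to cylinders over $N$. We write
\begin{gather*}
b_p=\dim H^p(N,E)=b_{n-p},\qquad c_p=\frac n2-p,\qquad
\chi=\sum_{p}(-1)^pb_p,\\
H^<=\bigoplus_{p<n/2}H^p(N,E),\qquad H^>=\bigoplus_{p>n/2}H^p(N,E).
\end{gather*}

Let $X$ be $M$ or one of the auxiliary manifolds of \S\ref{complex}. Put
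$D_X=d+d^*$ and $\Delta_X=D_X^2$, with absolute boundary conditions if
$X$ has a boundary, and let $\cH(X)=\ker\Delta_X$. The renormalized
trace $\Treg e^{-t\Delta_{X,q}}$ in degree $q$ is the constant term, as
$R\to\infty$, of the integral of the pointwise trace of the heat kernel
over $\{r\le\log R\}$. We will see that this integral is an affine
function of $\log R$ up to $o(1)$. Set
\[
\theta_X(t)=\sum_{q=0}^m(-1)^q\,q\,
\bigl(\Treg e^{-t\Delta_{X,q}}-\dim\cH^q(X)\bigr).
\]

We call a locally bounded measurable function $\theta$ on $(0,\infty)$
\emph{admissible} if it decays exponentially as $t\to\infty$ and, as
$t\to0$, is a finite linear combination of powers $t^{-k/2}$,
$k\in\mathbb N_0$, up to $O(t^\epsilon)$ for some $\epsilon>0$. Then we
define by meromorphic continuation
\[
\cT[\theta]=\frac12\,\frac{d}{ds}\Big|_{s=0}\,
\frac1{\Gamma(s)}\int_0^\infty t^{s-1}\theta(t)\,dt .
\]
If $\theta=O(t^\epsilon)$ as $t\to0$, then
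$\cT[\theta]=\frac12\int_0^\infty\theta(t)\,dt/t$. \medskip

For a finite-dimensional graded space $V$ put
$\det V=\bigotimes_q(\det V^q)^{(-1)^{q+1}}$. If $V$ is a complex, there
is a canonical isomorphism $\det V\cong\det H^*(V)$. We only evaluate
norms, so the signs of such isomorphisms are ignored.

\begin{defn}
The renormalized analytic torsion and the Ray-Singer norm on
$\det\cH(X)$ are
\[
\log T(X)=\cT[\theta_X],\qquad
\|\cdot\|^{RS}_X=T(X)\,\|\cdot\|_{L^2(X)} .
\]
\end{defn}

In \cite{Ver, ARS2} the zeta functions are continued one degree at a
time and then summed. By linearity this gives the same $T(M)$.
Admissibility of $\theta_M$ is proved in Proposition \ref{scalar}.

\subsection{Reidemeister and intersection R-torsion}

For a compact manifold $X$, the cells of a triangulation and orthonormal
flat frames of $E$ define a norm on $\det C^*(X,E)$. The induced norm
$\|\cdot\|^R_X$ on $\det H^*(X,E)$ is the Reidemeister norm. It is a
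simple homotopy invariant \cite{Mil}. The one theorem on analytic
torsion that we quote is the following.

\begin{thm}[Cheeger, M\"uller, L\"uck, Vishik
\cite{Che, Mue1, Lu, Vi}]\label{compact}
Let $X$ be a compact oriented Riemannian manifold whose metric is a
product near the boundary, and let $E$ be a flat unitary bundle. With
absolute boundary conditions,
\[
\|\cdot\|^{RS}_X=2^{\chi(\partial X,E)/4}\,\|\cdot\|^R_X .
\]
\end{thm}

Let $M^*=M\cup\{\infty\}$, and let $\U^*=\U\cup\{\infty\}$ be the cone
over $N$. Under the Witt condition the middle perversity intersection
cohomology is $IH^*(\U^*,E)=H^<$ and
\[
IH^q(M^*,E)=\begin{cases}
H^q(K,E)=H^q(M,E),& q\le n/2,\\
H^q(K,N,E)=H^q_c(M,E),& q>n/2.
\end{cases}
\]
It is identified with $\cH(M)$ by the natural maps
\begin{equation}\label{hodge}
\cH^q(M)\to H^q(M,E)\quad(q\le n/2),\qquad
H^q_c(M,E)\to\cH^q(M)\quad(q>n/2).
\end{equation}
The first takes the de Rham class and the second is the orthogonal
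projection. That they are isomorphisms is known, cf. \cite{HHM}, and is
proved again in Proposition \ref{norms}. There is an exact sequence
\begin{equation}\label{les}
\cdots\to IH^q(M^*,E)\to H^q(K,E)\to (H^>)^q\to IH^{q+1}(M^*,E)\to\cdots .
\end{equation}
In degrees $q>n/2$ it is the sequence of the pair $(K,N)$, and in lower
degrees it consists of identity maps. It induces an isomorphism
\[
\Psi:\det IH^*(M^*,E)\otimes\det H^>\longrightarrow\det H^*(K,E).
\]

The intersection R-torsion norm $\|\cdot\|^R_{M^*}$ is defined like the
Reidemeister norm, from a finite based complex $R^*(M^*)$ that computes
$IH^*(M^*,E)$. See \cite{Dar}, and \cite[\S 11]{Ver} for the extension
to bundles that are defined only over $M$. The complex is obtained by
gluing the simplicial cochains of $K$ to a based complex $R^*(\U^*)$ of
the cone. That is, there is an exact sequence with compatible bases
\begin{equation}\label{mv}
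0\to R^*(M^*)\to C^*(K,E)\oplus R^*(\U^*)\to C^*(N,E)\to0 .
\end{equation}
We use nothing else about the construction. \medskip

Let $h_N$ be an orthonormal basis of $H^*(N,E)$. It determines elements
$h^<\in\det H^<$ and $h^>\in\det H^>$. The scalar intersection R-torsion
of the cone is $\tau(\U^*,E,h_N)=\|h^<\|^R_{\U^*}$. After cancelling the
identity map $IH^*(\U^*,E)\to H^<$, the cohomology sequence of
\eqref{mv} becomes \eqref{les}; cf. \cite[\S 5]{DH}. Torsion is
multiplicative in short exact sequences of based complexes
\cite[\S 3]{Mil}, and so
\begin{equation}\label{milnor}
\frac{\|\xi\|^R_{M^*}}{\tau(\U^*,E,h_N)}
=\frac{\|\Psi(\xi\otimes h^>)\|^R_K}{\|h^<\otimes h^>\|^R_N},
\qquad \xi\in\det IH^*(M^*,E).
\end{equation}
In particular, the left hand side does not depend on the choices made
on the cone.

\subsection{The Cheeger-M\"uller theorem with cusps}

We prove the following result, which is \cite[Theorem 2.10]{Ver}.

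\begin{thm}\label{main}
Let $(M,g)$ be an odd-dimensional manifold with cusps as above, and let
$E$ be a flat unitary bundle with $H^{n/2}(N,E)=0$. Then, as norms on
$\det IH^*(M^*,E)\cong\det\cH(M)$,
\[
\log\frac{\|\cdot\|^{RS}_M}{\|\cdot\|^R_{M^*}}
=-\log\tau(\U^*,E,h_N)
+\sum_{p\ne n/2}\frac{(-1)^{p+1}}2\,b_p\,
\Bigl|\frac n2-p\Bigr|\log\Bigl(2\Bigl|\frac n2-p\Bigr|\Bigr).
\]
\end{thm}

We denote the last sum by $\Lambda$. Since $b_p=b_{n-p}$,
\[
\Lambda=-\sum_{p<n/2}(-1)^p\,b_p\,c_p\log(2c_p),\qquad
\chi=2\sum_{p<n/2}(-1)^pb_p .
\]

\section{The de Rham complex of a model cusp}\label{complex}

Fix an even function $\psi\in C^\infty(\R)$ which is constant near $0$,
takes values in $[0,1]$ on $[-1,1]$, and equals $|r|$ for $|r|\ge1$. For
$a\ge0$ the \emph{model cusp} is
\[
Z=[a,\infty)\times N,\qquad g=dr^2+e^{-2\phi(r)}g^N,\qquad
\phi(r)=a+\psi(r-a).
\]
It agrees with $M$ over $\{r\ge a+1\}$. For $L\ge a+3$ we obtain compact
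manifolds $M_L$ and $Z_L$ from $M$ and $Z$ by discarding $\{r>L\}$ and
replacing $\phi(r)=r$ by $\phi(r)=L-\psi(L-r)$ on $[L-1,L]$. All
boundaries have product collars. Moreover $|\phi-r|\le1$, and each
derivative of $\phi$ is bounded independently of $a$ and $L$. \medskip

Let $J$ be the interval $[a,\infty)$ or $[a,L]$. For $c\in\R$ consider
in $L^2(J,dr)$
\[
A_c=\partial_r+c\phi',\qquad
S_c=-\partial_r^2+c^2\phi'^2-c\phi''=A_c^*A_c=A_{-c}A_{-c}^* .
\]
Superscripts $\Dir$ and $\Neu$ indicate Dirichlet and Neumann conditions
at the finite ends of $J$. Let $\Sigma_p$ be the set of $\mu>0$ such
that $\mu^2$ is an eigenvalue of $\Delta_N$ on coexact $p$-forms,
counted with multiplicity. Let $\mu_1>0$ be the least element of
$\bigcup_p\Sigma_p$.

\begin{lemma}\label{separation}
The Laplacian of $Z$ or $Z_L$ is the orthogonal sum of a harmonic and a
non-harmonic part. Up to unitary equivalence these are as follows.
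\begin{enumerate}
\item The harmonic part consists, for each $p$, of $b_p$ copies of
$S^{\Neu}_{c_p}$ in degree $p$ and of $S^{\Dir}_{-c_p}$ in degree $p+1$.
\item The non-harmonic part consists, for each $p$ and
$\mu\in\Sigma_p$, of $S^{\Neu}_{c_p}+\mu^2e^{2\phi}$ in degrees $p$ and
$p+1$, and of $S^{\Dir}_{1-c_p}+\mu^2e^{2\phi}$ in degrees $p+1$ and
$p+2$.
\end{enumerate}
The splitting into the two parts, and the equivalence in \textup{(1)},
commute with multiplication by functions of $r$.
\end{lemma}

\begin{proof}
Let $\sigma$ be a $p$-form on $N$ of unit norm and put $c=c_p$. The maps
$u\mapsto e^{c\phi}u\,\sigma$ and
$u\mapsto e^{c\phi}u\,dr\wedge\sigma$ are isometric on $L^2(J,dr)$. We
use them together with the Hodge decomposition of $N$. The absolute
boundary conditions correspond to the maximal domain of $d$, and $\phi'$
vanishes at the finite ends of $J$.

If $\sigma$ is harmonic, these forms make up the complex
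$L^2\xrightarrow{A_c}L^2$, which gives (1). If $\sigma$ is coexact with
eigenvalue $\mu^2$, then $\sigma$ and $\mu^{-1}d_N\sigma$ generate a
complex in degrees $p,p+1,p+2$,
\begin{gather*}
L^2\xrightarrow{\ d^0\ }L^2\oplus L^2\xrightarrow{\ d^1\ }L^2,\\
d^0u=(A_cu,\ \mu e^\phi u),\qquad d^1(v,w)=A_{c-1}w-\mu e^\phi v .
\end{gather*}
Its outer Laplacians are $S_c^{\Neu}+\mu^2e^{2\phi}$ and
$S_{1-c}^{\Dir}+\mu^2e^{2\phi}$, which are strictly positive. If
$d^1(v,w)=0$, then $(v,w)=d^0(\mu^{-1}e^{-\phi}w)$. So the complex is
acyclic, and by polar decomposition its middle Laplacian is unitarily
equivalent to the sum of the outer ones.
\end{proof}

\begin{lemma}\label{gap}
Fix $a$. There are $\kappa,C>0$, independent of $L$, such that the
spectra of $\Delta_M$, $\Delta_Z$ and $\Delta_{Z_L}$ lie in
$\{0\}\cup[4\kappa,\infty)$, and $\Tr e^{-\Delta_{Z_L}}\le CL$. Moreover
\[
\cH(Z)=H^<,\qquad\cH(Z_L)=H^<\oplus H^>,\qquad\dim\cH(M)<\infty .
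\]
\end{lemma}

\begin{proof}
The non-harmonic part is bounded below by $\mu_1^2$. In the harmonic
part $c=c_p\ne0$ by the Witt condition. Write $u\in H^1_0(J)$ as
$u=e^{c(\phi-r)}v$. Then $A_c^*u=e^{c(\phi-r)}(cv-v')$ and
$\|cv-v'\|^2=c^2\|v\|^2+\|v'\|^2$. Hence
\[
S_{-c}^{\Dir}=A_cA_c^*\ge c^2e^{-4|c|}.
\]
The operator $S_c^{\Neu}=A_c^*A_c$ has the same non-zero spectrum. Its
kernel is spanned by $e^{-c\phi}$ if this function lies in $L^2(J)$, and
is trivial otherwise. The function $e^{-c\phi}$ corresponds to the
pull-back of $\sigma$. This proves the claims on the spectra and kernels
for $Z$ and $Z_L$. Since $M$ and $Z$ agree outside compact sets, their
Laplacians have the same essential spectrum. It does not contain $0$,
and the claims for $M$ follow.

On $[a,L]$ each operator in Lemma \ref{separation} dominates the Neumann
operator $-\partial_r^2+\mu^2-C$, with $\mu=0$ in case (1). Its heat
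trace at time one is thus $O(Le^{-\mu^2})$, and we may sum over $\mu$.
\end{proof}

\section{Renormalized analytic torsion of the model cusp}\label{model}

By Lemma \ref{separation} we may write $\theta_Z=\theta^h+\theta^\perp$,
where the summands come from the harmonic and the non-harmonic part. In
this section $a$ is a parameter.

\subsection{Contribution of the non-harmonic part}

\begin{prop}\label{nonharmonic}
The heat operator of the non-harmonic part of $\Delta_Z$ is trace class.
The function $\theta^\perp$ is admissible, and
$\cT[\theta^\perp]=O(e^{-a/2})$ as $a\to\infty$.
\end{prop}

\begin{proof}
Consider in $L^2(\R)$ the operators
\[
Q_c(\mu)=-\partial_r^2+W_c+\mu^2e^{2a}e^{2\psi},\qquad
W_c=c^2\psi'^2-c\psi'' .
\]
Splitting functions into their even and odd parts shows that $Q_c(\mu)$
is unitarily equivalent to the sum of $S_c^{\Neu}+\mu^2e^{2\phi}$ and
$S_c^{\Dir}+\mu^2e^{2\phi}$. Put
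$\Theta_p(\tau)=\sum_{\mu\in\Sigma_p}e^{-\tau\mu^2}$. Let
$(B_u)_{0\le u\le1}$ be a standard Brownian bridge and
$\varepsilon=\sqrt{2t}$. The Feynman-Kac formula \cite{Sim} gives
\begin{equation}\label{fk}
\sum_{\mu\in\Sigma_p}\Tr e^{-tQ_c(\mu)}
=\frac1{\sqrt{4\pi t}}\int_\R
\EE\Bigl[\Theta_p(te^{2a}Y)\,e^{-t\overline W_c}\Bigr]dr,
\end{equation}
where
\[
Y=\int_0^1e^{2\psi(r+\varepsilon B_u)}du,\qquad
\overline W_c=\int_0^1W_c(r+\varepsilon B_u)\,du
\]
do not depend on $a$. The random variable $\beta=\max_u|B_u|$ has
Gaussian tails, and $Y\ge e^{2(|r|-1-\varepsilon\beta)}$. Hence for all
$\nu,\varepsilon_0>0$ and $k\ge0$
\begin{equation}\label{moments}
\int_\R\EE\Bigl[(1+\beta)^k\sup_{0\le\varepsilon\le\varepsilon_0}
Y^{-\nu}\Bigr]dr<\infty .
\end{equation}
Since $W_c$ is bounded and $\Theta_p(\tau)\le C\tau^{-n/2}$, the sum
\eqref{fk} is finite. This proves the trace class property. \medskip

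By Lemma \ref{separation}, an element $\mu\in\Sigma_p$ contributes to
$\theta^\perp$ the heat trace of $S^{\Dir}_{1-c_p}+\mu^2e^{2\phi}$ minus
that of $S^{\Neu}_{c_p}+\mu^2e^{2\phi}$, multiplied by $(-1)^p$. The
operator $*d_N$ shows that $\Sigma_{n-1-p}=\Sigma_p$. Moreover
$c_{n-1-p}=1-c_p$, and $n-1-p$ and $p$ have opposite parity. Adding the
contributions of $p$ and $n-1-p$ we find
\[
\theta^\perp(t)=\sum_{p<n/2}(-1)^p\sum_{\mu\in\Sigma_p}
\bigl(\Tr e^{-tQ_{1-c_p}(\mu)}-\Tr e^{-tQ_{c_p}(\mu)}\bigr).
\]
By \eqref{fk} this reads
\begin{equation}\label{theta-perp}
\theta^\perp(t)=\sum_{p<n/2}\frac{(-1)^p}{\sqrt{4\pi t}}\int_\R
\EE\bigl[\Theta_p(te^{2a}Y)\,G_p\bigr]dr,\qquad
G_p=e^{-t\overline W_{1-c_p}}-e^{-t\overline W_{c_p}} .
\end{equation}
The point is that $|G_p|\le Ct$ for $t\le1$. \medskip

Up to a constant, $\Theta_p$ is an alternating sum of heat traces on the
closed even-dimensional manifold $N$. It also decays exponentially at
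infinity. Therefore
\[
\Theta_p(\tau)=\sum_{j=1}^{n/2}\gamma_{p,j}\,\tau^{-j}+\rho_p(\tau),\qquad
|\rho_p(\tau)|\le C\min(1,\tau^{-1})\le C\tau^{-1/4},
\]
for all $\tau>0$. Inserting this in \eqref{theta-perp} and using
\eqref{moments} with $\nu=1/4$, we obtain
\begin{equation}\label{small-t}
\theta^\perp(t)=\sum_{j=1}^{n/2}e^{-2aj}\,t^{-j-1/2}f_j(\varepsilon)
+O\bigl(e^{-a/2}\,t^{1/4}\bigr),\qquad 0<t\le1,
\end{equation}
uniformly in $a$. Here $f_j$ is a linear combination of the integrals
$\int_\R\EE[Y^{-j}G_p]\,dr$ and does not depend on $a$. We have
$|\partial_\varepsilon^kY|\le C_k\beta^kY$ and
$|\partial_\varepsilon^k\overline W_c|\le C_k\beta^k$. So
\eqref{moments} allows differentiation under the integral, and $f_j$ is
smooth on $[0,\sqrt2]$. \medskip

Finally $Q_c(\mu)\ge\mu_1^2e^{2a}$, and \eqref{fk} at $t=1/2$ is a
decreasing function of $a$. Hence
\begin{equation}\label{large-t}
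|\theta^\perp(t)|\le C\exp\bigl(-\tfrac12\mu_1^2e^{2a}t\bigr),\qquad t\ge1 .
\end{equation}
Thus $\theta^\perp$ is admissible. The $j$-th term of \eqref{small-t},
restricted to $(0,1]$, contributes a fixed multiple of $e^{-2aj}$ to
$\cT[\theta^\perp]$. The remainder in \eqref{small-t} and the range
\eqref{large-t} contribute $O(e^{-a/2})$.
\end{proof}

\subsection{Contribution of the harmonic part}

Let $c>0$ and let $S=-\partial_r^2+c^2+V$ be a non-negative operator on
$[a,\infty)$ with a Dirichlet or Neumann condition, where $V$ is smooth
and compactly supported. For $z\ge0$ put $k=\sqrt{c^2+z}$. Let $u_z$ be
the solution of $(S+z)u=0$, without boundary condition, that equals
$e^{-kr}$ for large $r$. For $z>0$ define
\[
\log\det(S+z)=-2\,\cT\bigl[e^{-tz}\Treg e^{-tS}\bigr].
\]

\begin{lemma}\label{jost}
The function $\Treg e^{-tS}-\dim\ker S$ is admissible, and for $z>0$
\[
\det(S^{\Dir}+z)=k^{-1/2}u_z(a),\qquad
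\det(S^{\Neu}+z)=-k^{-1/2}u_z'(a).
\]
\end{lemma}

\begin{proof}
Let $\mathring S$ be the operator with $V=0$. The method of images gives
\[
\Treg e^{-t\mathring S}
=\Bigl(-\frac a{\sqrt{4\pi t}}\mp\frac14\Bigr)e^{-tc^2},\qquad
\det(\mathring S+z)=k^{\mp1/2}e^{-ka},
\]
with the upper sign in the Dirichlet case. This is the claim for $V=0$.

In general, the Hilbert-Schmidt norms of $|V|^{1/2}e^{-sS}$ and
$|V|^{1/2}e^{-s\mathring S}$ are $O(s^{-1/4})$ for $s\le2$. Duhamel's
formula then shows that $e^{-tS}-e^{-t\mathring S}$ has trace norm
$O(t^{1/2})$ for $t\le2$. Let $P$ be the projection onto $\ker S$. For
$s\in[1,2]$ the operators $A=e^{-sS}-P$ and $B=e^{-s\mathring S}$ have
norm at most some fixed $\rho<1$, so
$\|A^j-B^j\|_1\le j\rho^{j-1}\|A-B\|_1$. Hence
$\Tr(e^{-tS}-e^{-t\mathring S})$ converges exponentially to $\dim\ker S$.
This proves admissibility, and also that
\[
\log\frac{\det(S+z)}{\det(\mathring S+z)}
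=-\int_0^\infty e^{-tz}\Tr\bigl(e^{-tS}-e^{-t\mathring S}\bigr)\frac{dt}t .
\]
The right hand side has derivative
$\Tr((S+z)^{-1}-(\mathring S+z)^{-1})$ and tends to zero as
$z\to\infty$. It is therefore the logarithm of the Fredholm determinant
of $1+V(\mathring S+z)^{-1}$. By the formula of Jost and Pais, see
\cite[Theorem 1.1]{GMZ}, this determinant is $e^{ka}u_z(a)$ in the
Dirichlet case and $-k^{-1}e^{ka}u_z'(a)$ in the Neumann case.
\end{proof}

Since $-2\,\cT[e^{-tz}]=\log z$, the determinant
$\det'S=\exp(-2\,\cT[\Treg e^{-tS}-\dim\ker S])$ is the limit of
$z^{-\dim\ker S}\det(S+z)$ as $z\to0$.

\begin{thm}\label{model-thm}
The function $\theta_Z$ is admissible, and as $a\to\infty$
\[
\log\|h^<\|^{RS}_Z=\frac\chi4\log2+\Lambda+O(e^{-a/2}).
\]
\end{thm}

\begin{proof}
Admissibility follows from Proposition \ref{nonharmonic} and Lemma
\ref{jost}. Fix $p<n/2$ and put $c=c_p$. Let
$I_p=\int_a^\infty e^{-2c\phi}dr$, which is the squared $L^2(Z)$-norm of
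a unit vector of $H^p(N,E)$. The decaying solutions at $z=0$ are
\[
u_0=e^{-c\phi}\quad\text{for }S_c,\qquad
u_0=2c\,e^{c\phi}\int_r^\infty e^{-2c\phi}\quad\text{for }S_{-c}.
\]
For $S_c$ we have $u_0'(a)=0$, so Green's formula gives
$-u_z'(a)u_0(a)=z\int_a^\infty u_zu_0$. Thus
$-u_z'(a)/z\to e^{c\phi(a)}I_p$ as $z\to0$. Put
$v=c^{-1/2}e^{c\phi(a)}I_p$ and $w=c^{-1/2}e^{-c\phi(a)}$. By Lemmas
\ref{separation} and \ref{jost}, the spaces $H^p(N,E)$ and
$H^{n-p}(N,E)$ together contribute $b_p$ copies of the following.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
\text{degree}&p&p+1&n-p&n-p+1\\ \hline
\text{operator}&S_c^{\Neu}&S_{-c}^{\Dir}&S_{-c}^{\Neu}&S_c^{\Dir}\\
\det'&v&2cv&2cw&w
\end{array}
\]
As $vw=I_p/c$, the sum of $(-1)^qq\log\det'$ over these four entries is
\[
(-1)^p\bigl((n-2p-1)\log(2c)-\log(vw)\bigr)
=(-1)^p\bigl(2c\log(2c)-\log(2I_p)\bigr).
\]
Multiplying by $-b_p/2$ and summing over $p<n/2$, we get
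\[
\cT[\theta^h]=\Lambda+\frac\chi4\log2+\frac12\sum_{p<n/2}(-1)^pb_p\log I_p .
\]
The last term equals $-\log\|h^<\|_{L^2(Z)}$. Now add
$\cT[\theta^\perp]=O(e^{-a/2})$.
\end{proof}

\section{Comparison with truncated manifolds}\label{truncation}

In this section $a$ is fixed and $L$ is large. Constants do not depend
on $L$ or $t$. We exploit that $M_L\sqcup Z$ arises from $M\sqcup Z_L$
by cutting both necks and exchanging the ends.

\subsection{Heat traces}

\begin{lemma}\label{heat}
The renormalized heat trace of $M$ exists in each degree $q$ and for all
$t>0$. For $0<t\le\sqrt L$,
\[
\bigl|\Treg e^{-t\Delta_{M,q}}-\Tr e^{-t\Delta_{M_L,q}}
-\Treg e^{-t\Delta_{Z,q}}+\Tr e^{-t\Delta_{Z_L,q}}\bigr|\le CtL^{-2}.
\]
\end{lemma}

\begin{proof}
Let $X$ and $X'$ be two of the four manifolds, and let $k_X(t,y)$ be the
pointwise trace of the heat kernel in degree $q$. Suppose that $X$ and
$X'$ agree within distance $\rho\ge1$ of a point $y$. We claim that
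\begin{equation}\label{cgt}
|k_X(t,y)-k_{X'}(t,y)|\le C\exp\bigl(Cr(y)-\rho^2/20t\bigr),\qquad t>0 .
\end{equation}
Boundaries are removed by doubling across the product collars. Choose a
smooth even function $\eta$ with $\eta(s)=0$ for $|s|\le1/2$ and
$\eta(s)=1$ for $|s|\ge3/4$. Insert
$1=\eta(s/\rho)+(1-\eta(s/\rho))$ into
\[
e^{-t\Delta}=\frac1{\sqrt{4\pi t}}\int_\R e^{-s^2/4t}\cos(s\sqrt\Delta)\,ds .
\]
By finite propagation speed, the term with $1-\eta$ contributes equally
to $k_X(t,y)$ and $k_{X'}(t,y)$. The term with $\eta$ has the form
$f(\sqrt\Delta)$, and integration by parts gives
\[
\sup_{\lambda}\,(1+\lambda^2)^{2m}|f(\lambda)|\le Ce^{-\rho^2/20t}.
\]
After multiplying lengths by $e^{r(y)}$, the unit ball about $y$ has
uniformly bounded geometry. Interior elliptic estimates therefore give
$|u(y)|\le Ce^{Cr(y)}\|(1+\Delta)^mu\|_{L^2}$. Applying this in both
variables bounds the kernel of $f(\sqrt\Delta)$ at $(y,y)$ and proves
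\eqref{cgt}. \medskip

For $M$ and $Z$ we may take $\rho=r(y)/2$ when $r(y)$ is large. So
$k_M-k_Z$ is integrable over the end, and the renormalized trace on $M$
exists because it does on $Z$.

To estimate the four-term sum, compare $M$ with $M_L$ and $Z$ with $Z_L$
over $\{r\le L/2\}$. Over $\{r\ge L/2\}$ compare $M$ with $Z$ and $M_L$
with $Z_L$. In each case \eqref{cgt} holds with
$\rho=\max(L/4,r(y)/2)$. For $t\le\sqrt L$ we have
$\rho/t\ge\sqrt L/4$, so for large $L$ the right hand side of
\eqref{cgt} is at most $Ce^{-\rho^2/40t}\le C'tL^{-2}$. The volumes of
the four manifolds are bounded independently of $L$, and the lemma
follows by integration.
\end{proof}

\subsection{Small eigenvalues}

Choose a smooth function $\vartheta(r)$ with $|\vartheta'|\le C/L$ which
equals $0$ for $r\le L/3$ and $\pi/2$ for $r\ge2L/3$. Following
\cite{Bun}, define
\begin{gather*}
\cR:L^2(M)\oplus L^2(Z_L)\to L^2(M_L)\oplus L^2(Z),\\
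\cR(u,v)=(u\cos\vartheta+v\sin\vartheta,\ v\cos\vartheta-u\sin\vartheta).
\end{gather*}
This map on differential forms is unitary and preserves degrees. It
identifies the domains of $D_M\oplus D_{Z_L}$ and $D_{M_L}\oplus D_Z$,
and
\begin{equation}\label{rotation}
\bigl\|\cR^*(D_{M_L}\oplus D_Z)\cR-D_M\oplus D_{Z_L}\bigr\|\le C/L .
\end{equation}
Let $F_L$ be the complex spanned by the eigenforms of $\Delta_{M_L}$
with eigenvalue less than $\kappa$, and let $P_L$ be the orthogonal
projection onto it.

\begin{lemma}\label{small}
The spectrum of $\Delta_{M_L}$ lies in $[0,CL^{-2}]\cup[\kappa,\infty)$.
The orthogonal projections onto $\cR(\cH(M)\oplus\cH(Z_L))$ and onto
$F_L\oplus\cH(Z)$ differ by $O(1/L)$ in norm. In each degree $q$,
\[
\dim F_L^q=\dim\cH^q(M)+\dim\cH^q(Z_L)-\dim\cH^q(Z)
=\dim\cH^q(M)+\dim(H^>)^q .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{gap}, zero is the only point of the spectrum of
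$D_M\oplus D_{Z_L}$ in $(-2\sqrt\kappa,2\sqrt\kappa)$. The perturbation
\eqref{rotation} moves the spectrum by at most $C/L$. It also moves the
Riesz projection for the circle $|\lambda|=\sqrt\kappa$ by $O(1/L)$.
Both projections preserve degrees, so for large $L$ they have the same
rank in each degree.
\end{proof}

Let $\theta_L^{\la}$ be the part of $\theta_{M_L}$ that comes from the
eigenvalues $\ge\kappa$, and put
$\log T^{\la}(M_L)=\cT[\theta_L^{\la}]$.

\begin{prop}\label{scalar}
The function $\theta_M$ is admissible, and
\[
\frac{T(M)}{T(Z)}=\lim_{L\to\infty}\frac{T^{\la}(M_L)}{T(Z_L)} .
\]
\end{prop}

\begin{proof}
Put $e_L=\theta_M-\theta_L^{\la}-\theta_Z+\theta_{Z_L}$. Each eigenvalue
$\lambda$ on $F_L$ satisfies $|e^{-t\lambda}-1|\le CtL^{-2}$. Lemma
\ref{heat} and the dimension count in Lemma \ref{small} therefore give
\begin{equation}\label{short}
|e_L(t)|\le CtL^{-2},\qquad 0<t\le\sqrt L .
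\end{equation}
Lemma \ref{heat} at $t=1$ and Lemma \ref{gap} give
$\Tr e^{-\Delta_{M_L}}\le CL$. Hence
\begin{equation}\label{long}
|\theta_L^{\la}(t)|+|\theta_{Z_L}(t)|\le CLe^{-\kappa t},\qquad t\ge1 .
\end{equation}
The functions $\theta_Z$, $\theta_L^{\la}$ and $\theta_{Z_L}$ are
admissible. For a fixed $L$, \eqref{short} shows that $\theta_M$ has an
expansion of the required form as $t\to0$. For large $t$ we choose
$L=e^{\kappa t/2}$ in \eqref{short} and \eqref{long}, and see that
$\theta_M$ decays exponentially. Thus $\theta_M$ is admissible. Finally,
\[
2\,|\cT[e_L]|\le\int_0^\infty|e_L|\,\frac{dt}t\le CL^{-3/2}
+\int_{\sqrt L}^\infty\bigl(CLe^{-\kappa t}+|\theta_M|+|\theta_Z|\bigr)
\frac{dt}t ,
\]
which tends to zero as $L\to\infty$.
\end{proof}

\subsection{Norms on the determinant lines}

Under the isomorphism $\det F_L\cong\det H^*(K,E)$ we have
\begin{equation}\label{cutoff}
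\|\cdot\|^{RS}_{M_L}=T^{\la}(M_L)\,\|\cdot\|_{\det F_L},
\end{equation}
where $F_L$ carries the $L^2$-metric. Indeed, let $u\in F_L^q$ be a
coexact eigenform with eigenvalue $\lambda>0$. The pair $(u,du)$
contributes the factor $\lambda^{(-1)^q/2}$ both to $T(M_L)$ and to the
norm induced by $\det F_L$. It remains to find the asymptotics of this
norm.

\begin{prop}\label{norms}
The maps \eqref{hodge} are isomorphisms. For $\xi\in\det\cH(M)$, as
$L\to\infty$,
\[
\|\Psi(\xi\otimes h^>)\|^{RS}_{M_L}
=(1+o(1))\;T^{\la}(M_L)\,\|\xi\|_{L^2(M)}\,\|h^>\|_{L^2(Z_L)} .
\]
\end{prop}

\begin{proof}
Fix a cutoff function $\eta(r)$ on $M$ which vanishes near $K$ and
equals $1$ for $r\ge1$. For $\omega\in H^>$ the form $d(\eta\omega)$ is
closed and compactly supported. By the spectral gap on $M$ it has a
Hodge decomposition
\[
d(\eta\omega)=\delta\omega+d\gamma_\omega ,
\]
where $\delta\omega\in\cH(M)$, the form $\gamma_\omega$ is smooth and
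square integrable, and both depend linearly on $\omega$. Consider the
complex $\cC=\cH(M)\oplus H^>$ with differential
$(\alpha,\omega)\mapsto(\delta\omega,0)$. The map
\[
j:\cC\to\Omega^*(M,E),\qquad j(\alpha,\omega)=\alpha+\eta\omega-\gamma_\omega ,
\]
is a chain map that does not depend on $L$. Restriction to $M_L$
followed by $P_L$ gives a chain map $j_L:\cC\to F_L$. We equip $\cC$
with the norm
\[
\|(\alpha,\omega)\|_L^2=\|\alpha\|^2_{L^2(M)}+\|\omega\|^2_{L^2(Z_L)},
\]
and claim that, uniformly on $\cC$,
\begin{equation}\label{isometry}
\|j_L(\alpha,\omega)\|_{L^2(M_L)}=(1+o(1))\,\|(\alpha,\omega)\|_L .
\end{equation}

For $\omega\in H^p(N,E)$ with $p>n/2$, the norm $\|\omega\|_{L^2(Z_L)}$
is comparable to $e^{|c_p|L}\|\omega\|_{L^2(N)}$. So the $L^2$-norms of
$\gamma_\omega$, of $\omega$ over $\{0<r\le2L/3\}$, and of $\alpha$ over
$\{r\ge L/3\}$ are all $o(1)\|(\alpha,\omega)\|_L$. The metrics involved
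are uniformly equivalent on their common domains, since
$|\phi-r|\le1$. It follows that
\[
\bigl\|\cR(\alpha,\omega)-\bigl(j(\alpha,\omega)|_{M_L},\,0\bigr)\bigr\|
=o(1)\,\|(\alpha,\omega)\|_L .
\]
Now $\cR$ is unitary, and by Lemma \ref{small} the distance from
$\cR(\alpha,\omega)$ to $F_L\oplus\cH(Z)$ is
$O(1/L)\|(\alpha,\omega)\|_L$. This proves \eqref{isometry}. \medskip

For large $L$ the map $j_L$ is thus injective. By the dimension count in
Lemma \ref{small} it is an isomorphism of complexes. The projection
$P_L$ does not change the cohomology class of a closed form. Hence $j$
induces an isomorphism $H^*(\cC)\cong H^*(K,E)$, and the cohomology
sequence of $0\to\cH(M)\to\cC\to H^>\to0$ becomes
\begin{equation}\label{les2}
\cdots\to\cH^q(M)\to H^q(K,E)\to(H^>)^q
\xrightarrow{\ \delta\ }\cH^{q+1}(M)\to\cdots .
\end{equation}

We check that this is \eqref{les}. The first map takes de Rham classes,
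and exactness shows that it is an isomorphism for $q\le n/2$. For
$q>n/2$ the second map is restriction to $N$. To see this, let
$j(\alpha,\omega)$ be closed. Then $j(\alpha,\omega)-\omega$ is closed
and square integrable over $\{r\ge1\}$. The harmonic component of its
restriction to $\{r\}\times N$ does not depend on $r$, and it vanishes
because $e^{-2c_qr}$ is not integrable. Finally, the connecting map of
the pair $(K,N)$ sends $\omega$ to $[d(\eta\omega)]\in H^{q+1}_c(M,E)$,
whose harmonic projection is $\delta\omega$. So in degrees $q>n/2$ the
projections $H^q_c(M,E)\to\cH^q(M)$ map \eqref{les} to \eqref{les2}, and
they are isomorphisms by the five lemma. \medskip

Consequently $\Psi$ is the canonical isomorphism
$\det\cH(M)\otimes\det H^>=\det\cC\cong\det H^*(\cC)$. The element of
$\det F_L$ that corresponds to $\Psi(\xi\otimes h^>)$ is therefore the
image of $\xi\otimes h^>$ under $j_L$. The proposition now follows from
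\eqref{cutoff} and \eqref{isometry}.
\end{proof}

\section{Proof of the Cheeger-M\"uller theorem with cusps}\label{final}

Fix $a\ge0$ and a non-zero $\xi\in\det\cH(M)$. Since $c_p>0$ for
$p<n/2$, the norm $\|h^<\|_{L^2(Z_L)}$ converges to $\|h^<\|_{L^2(Z)}$
as $L\to\infty$. Propositions \ref{scalar} and \ref{norms} thus give
\[
\frac{\|\xi\|^{RS}_M}{\|h^<\|^{RS}_Z}
=\lim_{L\to\infty}
\frac{T^{\la}(M_L)\,\|\xi\|_{L^2(M)}}{T(Z_L)\,\|h^<\|_{L^2(Z_L)}}
=\lim_{L\to\infty}
\frac{\|\Psi(\xi\otimes h^>)\|^{RS}_{M_L}}{\|h^<\otimes h^>\|^{RS}_{Z_L}} .
\]
The manifold $M_L$ is $K$ with a collar attached, and its boundary is
$N$. The cylinder $Z_L$ collapses onto $N$, and its boundary consists of
two copies of $N$. By Theorem \ref{compact} and \eqref{milnor}, the last
quotient equals, for every $L$,
\[
\frac{2^{\chi/4}\,\|\Psi(\xi\otimes h^>)\|^R_K}
{2^{\chi/2}\,\|h^<\otimes h^>\|^R_N}
=2^{-\chi/4}\,\frac{\|\xi\|^R_{M^*}}{\tau(\U^*,E,h_N)} .
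\]
Together with Theorem \ref{model-thm} this yields
\begin{align*}
\log\frac{\|\xi\|^{RS}_M}{\|\xi\|^R_{M^*}}
&=-\log\tau(\U^*,E,h_N)-\frac\chi4\log2+\log\|h^<\|^{RS}_Z\\
&=-\log\tau(\U^*,E,h_N)+\Lambda+O(e^{-a/2}).
\end{align*}
Only the error term depends on $a$. Letting $a\to\infty$ proves Theorem
\ref{main}. \qed

\end{document}
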